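\documentclass[11pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{\textbf{Global regularity for the multi-dimensional stochastic Quantum-Navier-Stokes equations in infinite volume}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
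We prove global existence and uniqueness of smooth solutions to the Quantum-Navier-Stokes equations, with equal viscosity and Planck constant, in the whole space $\R^d$, for random data and an additive noise that do not decay at infinity. The pressure is $\rho^\gamma$, with $1\le\gamma<2$ if $d=2$ and $1\le\gamma<7/5$ if $d=3$, and there is no smallness or symmetry assumption. In particular, we construct statistically homogeneous and isotropic flows in $\R^3$ at any Reynolds number. They are the thermodynamic limit of periodic flows and satisfy the mean energy equality. For $\gamma=1$ the result holds in every dimension under an optimal growth condition on the data. The proof combines convex entropies of the effective velocity, an induction on spatial scales which prevents energy from arriving from infinity, and a locality estimate.
\end{abstract}
\medbreak
{\small\textbf{Key words and phrases:} Stochastic compressible fluids; Navier-Stokes-Korteweg equations; Infinite energy solutions; Homogeneous turbulence; Global well-posedness.}

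\section{Introduction}
Let $d\ge1$. We study a viscous quantum fluid which fills the whole space and is stirred everywhere by a random force. In $(0,\infty)\times\R^d$ its density $\rho>0$ and its velocity $u\in\R^d$ obey
\begin{equation}\label{QNS}
\begin{cases}
\dd\rho+\dv(\rho u)\,\dd t=0,\\[1mm]
\dd(\rho u)+[\dv(\rho u\otimes u)+\nabla p(\rho)]\,\dd t=\Big[2\dv(\rho Du)+2\rho\nabla\Big(\dfrac{\Delta\sqrt\rho}{\sqrt\rho}\Big)\Big]\dd t+\rho\,\dd W,
\end{cases}
\end{equation}
where $p(\rho)=\rho^\gamma$, $\gamma\ge1$, and $Du$ is the symmetric gradient. The Wiener process $W$ is smooth in space. The case we have in mind is that of a translation invariant covariance. We prescribe
\begin{equation}\label{IC}
(\rho,u)|_{t=0}=(\rho_0,u_0),
\end{equation}
but no periodicity and no limit state at infinity.

System \eqref{QNS} is a forced version of the Navier-Stokes-Korteweg equations \cite{DS}
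\begin{equation*}
\partial_t\rho+\dv(\rho u)=0,\qquad \partial_t(\rho u)+\dv(\rho u\otimes u)+\nabla p=\dv\mathbb S+\dv\mathbb K,
\end{equation*}
with viscous stress $\mathbb S=2\nu\rho Du$ and capillary stress $\mathbb K=\varepsilon^2\rho\nabla^2\log\rho$. Brull and M\'ehats \cite{BM} derived stresses of this form, together with the isothermal pressure $\gamma=1$, from a quantum kinetic model. We assume that the scaled Planck constant $\varepsilon$ equals the viscosity $\nu$. Their common value is arbitrary, and it has been set to $1$ by a dilation of space and time.

Without noise, finite energy weak solutions were constructed in \cite{J10,AS,LV}. When $\varepsilon=\nu$ the effective velocity $v=u+\nabla\log\rho$, which originates in the Bresch-Desjardins entropy \cite{BDL}, makes the system parabolic. In one dimension this gives global strong solutions \cite{J11,CH}. Haspot \cite{H17} began the study of large strong solutions in several dimensions, for $\gamma=1$; see \cite[Remark 1.1]{HMZ} for a difficulty in that argument. Huang, Meng and Zhang \cite{HMZ} proved global regularity on the torus, for all $\gamma\ge1$ if $d=2$ and for $\gamma<7/3$ if $d=3$. Later works treat the whole space with a constant far field \cite{HGL} or with vacuum at infinity \cite{GHL}, in both cases for $\gamma<8/3$ if $d=3$, and bounded domains for $\gamma<3$ \cite{LLZ}. Other coefficients are considered in \cite{GHMZ}. In all these results the domain is compact or the data have a limit at infinity. The infinite energy solutions of \cite{H13} are subject to a smallness condition.

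For stochastic compressible flows in general we refer to \cite{BFH}. Our starting point is the work of Donatelli, Pescatore and Spirito \cite{DPS}. They obtained global strong pathwise solutions of the Quantum-Navier-Stokes equations on the one-dimensional torus, with multiplicative noise and viscosity $\rho^\alpha$, $0\le\alpha\le1/2$. Weak solutions, other capillarities and invariant measures are studied in \cite{DPS2,P,DPS3}, always in one dimension.

The statistical theory of turbulence, which is a main reason for adding noise, is set in $\R^3$ and deals with flows whose law is invariant under translations. Such a flow has infinite mass and energy, and a homogeneous Gaussian force with decaying correlations is almost surely unbounded. For the three-dimensional incompressible equations, homogeneous weak solutions were constructed by Vishik and Fursikov \cite{VF} and by Basson \cite{Ba}, without regularity or uniqueness. A complete theory is available for the Burgers equation on the line \cite{DGR}, which has a comparison principle.

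Here we show that \eqref{QNS} is globally well posed in this setting (Theorems \ref{thm:main} and \ref{thm:iso}), and we describe the homogeneous solutions (Theorem \ref{thm:hom}). To our knowledge, this is the first construction of unique global smooth homogeneous flows of a compressible fluid in $\R^2$ or $\R^3$ with large non-periodic data. The result appears to be new already for $W=0$ and bounded data.

The obstacle is that the energy no longer controls the solution. An unlimited amount of energy is available far away, and a fast flow might collect it in finite time. The same problem arises for infinitely many Newtonian particles. We borrow from Lanford \cite{La}, Fritz and Dobrushin \cite{FD}, and Caglioti, Marchioro and Pulvirenti \cite{CMP} the idea of measuring the energy in balls whose radius is the distance that the fastest particles can travel, and of comparing a sequence of truncated dynamics. For the fluid, we first show that the speed gained from the pressure is essentially at most $(\int\sup\rho^{2\gamma-2}\,\dd t)^{1/2}$, except for an exponentially small part of the mass. If this quantity is smaller than $R$ on all balls of radius $R$, then each of them receives an energy of order $R^d$, up to logarithms. The Bresch-Desjardins dissipation and the quantum dissipation then improve the assumed bound, and we can pass from the scale $R$ to the scale $R/2$.

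Testing with convex functions of the velocity goes back to Mellet and Vasseur \cite{MV}. To exclude vacuum we use the balance between $|v|$ and $|\log\rho|^{1/2}$ discovered in \cite{HMZ}. We derive it by a pointwise comparison which needs no integrability. A different pointwise bound for $v$, by the maximum principle, is given in \cite{GHL}.

Section 2 contains the assumptions and the statements. In Section 3 we prove global regularity for bounded data, with bounds that are polynomial in their uniform norms. In Section 4 we prove the locality estimate and deduce the main theorems. Standard facts on the heat equation are collected in the Appendix.

\section{Main results}
\subsection{Preliminaries}
We use the following notation.
\begin{enumerate}
\item $B_R(y)$ is the open ball of radius $R$ and centre $y$, $B_R=B_R(0)$, and $\langle x\rangle=(1+|x|^2)^{1/2}$. We set $(\nabla u)_{ij}=\partial_ju_i$ and $(\dv M)_i=\partial_jM_{ij}$. Repeated indices are summed.
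\item $C^\infty$ carries the topology of locally uniform convergence of all derivatives. $C_b^\infty$ is the space of functions which are bounded together with all their derivatives.
\item Unless stated otherwise, $C$ and $c$ are positive constants which depend only on $d$, $\gamma$ and a time $T$.
\item To a pair $(\rho,u)$ we associate
\begin{equation*}
g=\log\rho,\qquad q=\nabla g,\qquad v=u+q,\qquad \theta=\rho^{\gamma-1},\qquad U=(\rho,\rho v),
\end{equation*}
and the amplitude
\begin{equation*}
\cA=|v|+\theta^{1/2}+|g|^{1/2}.
\end{equation*}
The pressure potential is $\Pi(\rho)=\rho^\gamma/(\gamma-1)$ if $\gamma>1$, and $\Pi(\rho)=\rho\log\rho$ if $\gamma=1$.
\end{enumerate}
Let $(W_k)_{k\ge1}$ be independent real Brownian motions on a stochastic basis $(\Omega,\mathfrak F,(\mathfrak F_t)_{t\ge0},\mathbb P)$ satisfying the usual conditions. The noise is
\begin{equation}\label{noise}
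W(t,x)=\sum_{k\ge1}\sigma_k(x)W_k(t),\qquad \sup_{x\in\R^d}\sum_{k\ge1}|\nabla^j\sigma_k(x)|^2<\infty\quad\text{for all }j\ge0,
\end{equation}
with smooth vector fields $\sigma_k$. A basic example is
\begin{equation}\label{conv}
W(t,x)=\int_0^t\int_{\R^d}\sigma(x-y)\,\xi(\dd s,\dd y),
\end{equation}
where $\xi$ is an $\R^d$-valued space-time white noise and $\sigma$ is a smooth compactly supported matrix field. This noise is homogeneous. It is isotropic if, for instance, $\sigma$ is scalar and radial.

For an open set $B$ we put
\begin{equation*}
\|w\|_B=\sup_B\,(|w|+|\nabla w|+|\Delta w|),\qquad [W]_{B}=\sup_{0\le s<t\le T}\frac{\|W(t)-W(s)\|_B}{(t-s)^{1/3}}.
\end{equation*}
By the Sobolev embedding and Kolmogorov's criterion, $W\in C([0,\infty);C^\infty)$ almost surely, and each moment of $[W]_{B_1(y)}$ is bounded uniformly in $y$. If nonnegative random variables $X_y$, indexed by a lattice, have this last property, then for every $\delta>0$ and $k>d/\delta$
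\begin{equation}\label{lattice}
\E\sup_y\big(\langle y\rangle^{-\delta}X_y\big)^k\le\sum_y\langle y\rangle^{-k\delta}\,\E X_y^k<\infty .
\end{equation}
Hence, almost surely,
\begin{equation}\label{Wgrowth}
[W]_{B_L}=o(L^\delta)\quad\text{as }L\to\infty,\qquad\text{for all }\delta>0\text{ and }T>0 .
\end{equation}
The initial datum $(\rho_0,u_0)$ is always an $\mathfrak F_0$-measurable random variable with values in $C^\infty$, and $\rho_0>0$.

\subsection{Definitions and main theorems}
\begin{definition}[Admissible solution]
Fix a path $W\in C([0,T];C^\infty)$ with $W(0)=0$. A \emph{classical solution} on $[0,T]$ is a pair $(\rho,u)\in C([0,T];C^\infty)$, with $\rho>0$, which satisfies \eqref{QNS}-\eqref{IC} at every point after integration in time. Here
\[
\int_0^t\rho\,\dd W:=\rho(t)W(t)-\int_0^tW\,\partial_s\rho\,\dd s .
\]
The solution is \emph{admissible} if $\sup_{t\le T}\cA(t,x)=O(|x|)$ as $|x|\to\infty$.
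\end{definition}

\begin{definition}[Global strong pathwise solution]
A \emph{global strong pathwise solution} is an $(\mathfrak F_t)$-adapted process $(\rho,u)$ which is almost surely an admissible classical solution on $[0,T]$ for every $T>0$.
\end{definition}

For adapted solutions the integral above is the It\^o integral, because $\rho$ is $C^1$ in time. We set
\begin{equation*}
\gamma_1=\infty,\qquad\gamma_2=2,\qquad\gamma_3=\tfrac75 .
\end{equation*}

\begin{theorem}[Global well-posedness]\label{thm:main}
Let $d\in\{1,2,3\}$ and $1\le\gamma<\gamma_d$. There is $\delta=\delta(d,\gamma)>0$ with the following property. If $W$ satisfies \eqref{noise} and almost surely
\begin{equation}\label{datagrowth}
\rho_0+|\log\rho_0|+|\nabla\log\rho_0|+|u_0|=o(|x|^\delta)\qquad\text{as }|x|\to\infty,
\end{equation}
then \eqref{QNS}-\eqref{IC} has a unique global strong pathwise solution. Almost surely, $\sup_{t\le T}\cA(t,x)=o(|x|)$ for every $T$.
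\end{theorem}

\begin{theorem}[Isothermal fluids]\label{thm:iso}
Let $d\ge1$ be arbitrary and $\gamma=1$. The conclusions of Theorem \ref{thm:main} hold if $W$ satisfies \eqref{noise} and almost surely
\begin{equation}\label{isogrowth}
u_0+\nabla\log\rho_0=o(|x|),\qquad\log\rho_0=o(|x|^2).
\end{equation}
Global existence fails, already for $W=0$, if either $o$ in \eqref{isogrowth} is replaced by $O$.
\end{theorem}

\begin{theorem}[Homogeneous flows]\label{thm:hom}
Let $d\in\{1,2,3\}$ and $1\le\gamma<\gamma_d$. Assume \eqref{noise} and
\begin{equation}\label{datamom}
\sup_y\E\sup_{B_1(y)}\big(\rho_0+|\log\rho_0|+|\nabla\log\rho_0|+|u_0|\big)^k<\infty\qquad\text{for all }k\ge1 .
\end{equation}
Then Theorem \ref{thm:main} applies, and the following holds for all $T>0$ and $j,k\ge1$. The constants may also depend on $j$, $k$ and the bounds in \eqref{noise} and \eqref{datamom}.
\begin{itemize}
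\item[(1)] For all $y$ we have $\E\sup_{[0,T]\times B_1(y)}(\rho+|\log\rho|+|v|)^k\le C$.
\item[(2)] Let $(\tilde\rho_0,\tilde u_0,\tilde W)$ satisfy the same assumptions and coincide with $(\rho_0,u_0,W)$ on $B_L(y)$, $L\ge1$. Then
\[
\E\sup_{[0,T]\times B_1(y)}|U-\tilde U|^k\le CL^{-j}.
\]
\item[(3)] Suppose that the restrictions of $(\rho_0,u_0,W)$ to any two sets at distance larger than $r_0\ge1$ are independent. Then
\[
|\operatorname{Cov}(U(t,x),U(s,y))|\le C|x-y|^{-j}\qquad\text{for }s,t\le T,\quad |x-y|\ge32r_0 .
\]
\item[(4)] Suppose that the law of $(\rho_0,u_0,W)$ is invariant under translations. Then so is the law of $(\rho,u)$, which also inherits isotropy and spatial ergodicity. The energy density
\[
\mathcal E=\tfrac12\rho|u|^2+\Pi(\rho)+2|\nabla\sqrt\rho|^2
\]
satisfies, for all $t$ and $x$ and with all terms finite,
\begin{equation}\label{meanenergy}
\E\,\mathcal E(t,x)+2\int_0^t\E\big[\rho|Du|^2\big](s,x)\,\dd s=\E\,\mathcal E(0,x)+\frac t2\,\E\rho_0(x)\sum_k|\sigma_k(x)|^2 .
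\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}
Theorem \ref{thm:hom} applies to a fluid in $\R^3$ which starts from rest with $\rho_0=1$ and is driven by \eqref{conv}, whatever the size of $\sigma$. Restrict $\xi$ to a centred cube of side $\ell$ and extend it periodically. By uniqueness, the resulting solution is periodic. By (2), it converges to the solution in $\R^3$ faster than any power of $1/\ell$. Property (3) is in contrast with incompressible turbulence, where the pressure is expected to create algebraic tails at once \cite{BP}.
\end{remark}

\begin{remark}
The proofs of Theorems \ref{thm:main} and \ref{thm:iso} are deterministic and work for every path satisfying \eqref{Wgrowth}. They use that the noise is additive in the velocity and that $\varepsilon=\nu$. For $d=2,3$ our range of $\gamma$ is smaller than the one known for finite energy. The restriction enters only in Lemma \ref{lem:improve}, where it limits the speed that an energy of order $R^d$ can produce. We do not know whether bounded data can blow up for $\gamma_d\le\gamma<3$.
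\end{remark}

\section{Global regularity for bounded data}
We fix $T>0$ and a path $W$, and we treat two settings together. In each of them we define the size of the data on a set $B$.
\begin{itemize}
\item[(P)] $d\le3$, $1\le\gamma<\gamma_d$, and $\cN(B)=3+[W]_B^3+\sup_B(\rho_0+|g_0|+|q_0|+|v_0|)$.
\item[(I)] $d\ge1$, $\gamma=1$, and $\cN(B)=3+[W]_B^3+\sup_B(|g_0|^{1/2}+|v_0|)$.
\end{itemize}
We say that the data are \emph{bounded} if $g_0,v_0\in C_b^\infty$, $W\in C([0,T];C_b^\infty)$ and $[W]_{\R^d}<\infty$. The aim of this section is the following result.

\begin{proposition}\label{prop:bounded}
There is $\kappa=\kappa(d,\gamma)\ge1$, equal to $1$ in setting {\rm(I)}, such that the following holds. For bounded data, with $N=\cN(\R^d)$, there is a classical solution with $g,v\in C([0,T];C_b^\infty)$ and
\[
\cA\le CN^\kappa\qquad\text{on }[0,T]\times\R^d .
\]
In setting {\rm(P)} we also have $\rho\le CN^\kappa$.
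\end{proposition}

\subsection{The parabolic formulation}
In this subsection $(\rho,u)$ is any classical solution. The quantum force equals $\dv(\rho\nabla q)$, and the gradient of the continuity equation reads
\begin{equation}\label{gradmass}
\partial_t(\rho q_i)+\dv(\rho q_iu)=-\partial_j(\rho\,\partial_iu_j).
\end{equation}
Adding \eqref{gradmass} to the momentum equation, we find that \eqref{QNS} is equivalent to
\begin{equation}\label{parabolic}
\partial_t\rho+\dv(\rho v)=\Delta\rho,\qquad\dd(\rho v)+[\dv(\rho v\otimes v)+\nabla p]\,\dd t=\Delta(\rho v)\,\dd t+\rho\,\dd W .
\end{equation}
In terms of $g$ the first equation is
\begin{equation}\label{eq:g}
\partial_tg-\Delta g=|q|^2-v\cdot q-\dv v .
\end{equation}
We introduce the operators
\[
\cP\eta=\partial_t\eta+\dv(\eta v)-\Delta\eta,\qquad\cL h=\partial_th+(v-2q)\cdot\nabla h-\Delta h .
\]
Since $\cP\rho=0$, they are related by $\cP(\rho h)=\rho\,\cL h$.

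Consider a splitting $W(t)=Z(t)+\int_0^tf\,\dd s$ with $Z,f\in C([0,T];C^\infty)$. The field $z=v-Z$ is $C^1$ in time, $z(0)=v_0$, and \eqref{parabolic} becomes
\begin{equation}\label{eq:z}
\cP\rho=0,\qquad\cP(\rho z)=\dv(\rho S)+\rho G,
\end{equation}
where
\[
S=-\theta\,\mathbb I+2\nabla Z,\qquad G=f-\Delta Z-\big((z+Z)\cdot\nabla\big)Z .
\]

\begin{lemma}[Convex entropies]\label{lem:entropy}
If $\Psi\in C^2(\R^d)$ is convex, then
\begin{equation}\label{convex}
\cP\big(\rho\Psi(z)\big)\le\dv\big(\rho S^T\nabla\Psi(z)\big)+\tfrac14\rho\,\|\nabla^2\Psi(z)\|\,|S|^2+\rho\,G\cdot\nabla\Psi(z),
\end{equation}
where $\|\cdot\|$ is the operator norm. The Bresch-Desjardins entropy $e=\frac12\rho|z|^2+\Pi(\rho)$ satisfies
\begin{equation}\label{BD}
\cP e+\rho|\nabla z|^2+\gamma\rho^\gamma|q|^2=\dv(\rho S^Tz)-p\dv Z-2\rho\nabla Z:\nabla z+\rho\,G\cdot z .
\end{equation}
\end{lemma}
\begin{proof}
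Let $S_j$ be the $j$-th column of $S$. The chain rule for $\cL$ and \eqref{eq:z} give
\[
\cP(\rho\Psi)=\dv(\rho S^T\nabla\Psi)+\rho\,G\cdot\nabla\Psi-\rho\sum_j\big[\nabla^2\Psi(\partial_jz,\partial_jz)+\nabla^2\Psi(S_j,\partial_jz)\big].
\]
Completing the square gives \eqref{convex}. For \eqref{BD} we take $\Psi=|z|^2/2$ in this identity and add $\cP\,\Pi(\rho)=-p\dv v-\gamma\rho^\gamma|q|^2$.
\end{proof}

\begin{lemma}[Quantum dissipation]\label{lem:fisher}
For $R\ge1$, $y\in\R^d$ and $t\le T$,
\begin{multline*}
\int_{B_R(y)}\rho|q|^2(t)\,\dd x+\int_0^t\!\int_{B_R(y)}\rho\big(|\nabla q|^2+|q|^4\big)\,\dd x\dd s\\
\le C\int_{B_{2R}(y)}\rho_0|q_0|^2\,\dd x+C\int_0^t\!\int_{B_{2R}(y)}\rho\big(1+|v|^2+|\nabla v|^2\big)\,\dd x\dd s .
\end{multline*}
\end{lemma}
\begin{proof}
Let $0\le\chi\le1$ be supported in $B_{2R}(y)$ and equal to $1$ on $B_R(y)$, with $|\nabla\chi|+|\Delta\chi|\le C$. We write $\rho|q|^4=\nabla\rho\cdot q|q|^2$ and integrate by parts:
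\[
\int\rho|q|^4\chi^4\le C\int\rho\big(|q|^2|\nabla q|\chi^4+|q|^3\chi^3\big).
\]
By Young's inequality,
\begin{equation}\label{bernis}
\int\rho|q|^4\chi^4\le C\int\rho|\nabla q|^2\chi^4+C\int_{B_{2R}(y)}\rho .
\end{equation}
Differentiating \eqref{eq:g} gives $\rho\,\cL q_i=-\partial_j(\rho\,\partial_iv_j)$, and therefore
\[
\cP\big(\tfrac12\rho|q|^2\big)+\rho|\nabla q|^2=-q_i\,\partial_j(\rho\,\partial_iv_j).
\]
We test this identity with $\chi^4$ and obtain
\[
\frac{\dd}{\dd t}\int\tfrac12\rho|q|^2\chi^4+\int\rho|\nabla q|^2\chi^4\le C\int\rho\Big(|\nabla q||\nabla v|\chi^4+|q||\nabla v|\chi^3+|q|^2(1+|v|)\chi^2\Big).
\]
By Young's inequality and \eqref{bernis}, the right-hand side is at most
\[
\frac12\int\rho|\nabla q|^2\chi^4+C\int_{B_{2R}(y)}\rho\big(1+|v|^2+|\nabla v|^2\big).
\]
It remains to integrate in time and to use \eqref{bernis} again.
\end{proof}

\subsection{A priori estimates}
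Throughout this subsection the data are bounded, $N=\cN(\R^d)$, and $(\rho,u)$ is a solution with $g,v\in C([0,t_1];C_b^\infty)$ for some $t_1\le T$. No constant depends on $t_1$.

We choose the splitting so that the rough part of the noise is of size one. Set $W(t)=0$ for $t<0$ and
\[
Z(t)=N\int_0^{1/N}\big(W(t)-W(t-s)\big)\,\dd s,\qquad f(t)=N\big(W(t)-W(t-1/N)\big).
\]
Then $W=Z+\int_0^tf\,\dd s$. Since $[W]_{\R^d}\le N^{1/3}$, we have $\|Z(t)\|_{\R^d}\le1$ and $|f|\le N$. It follows that
\begin{equation}\label{SG}
|v|\le|z|+1,\qquad|S|\le\sqrt d\,\theta+2,\qquad|G|\le N+1+|z| .
\end{equation}

The first estimate bounds the velocity and excludes vacuum, provided that the sound speed is bounded wherever the fluid is fast.

\begin{proposition}[No vacuum]\label{prop:vacuum}
Let $a_0\ge N$, and assume that $\theta\le1$ at every point where $|z|>a_0$. Then $|z|+|g|^{1/2}\le Ca_0$ on $[0,t_1]\times\R^d$.
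\end{proposition}
\begin{proof}
In both settings $|z(0)|\le a_0$ and $|g(0)|\le a_0^2$. By iteration, it is enough to find $\tau=\tau(d)\in(0,1]$ with the following property. If $a\ge a_0$, and $|z|\le a$ and $|g|\le a^2$ at time $t_0$, then
\begin{equation}\label{step}
|z|\le5a,\qquad|g|\le25a^2\qquad\text{for }t_0\le t\le\min\{t_0+\tau,t_1\}.
\end{equation}
The norm $\|z(t)\|_{L^\infty}$ is continuous in $t$, so in proving \eqref{step} we may assume that $|z|\le6a$. The constants in the rest of this proof depend only on $d$.

By \eqref{eq:g} we have $\partial_tg-\Delta g\ge-\dv v-|v|^2/4$. Since $|v|\le7a$, Duhamel's formula gives
\begin{equation}\label{glow}
g\ge-a^2-C\sqrt\tau\,a^2 .
\end{equation}
Let $\psi(s)=1$ for $s\le0$ and $\psi(s)=e^s-s-s^2/2$ for $s\ge0$. This function is $C^2$, convex and nondecreasing. It satisfies $\psi',\psi''\le e^s$, and $\psi\ge\frac25e^s$ because $(s+s^2/2)e^{-s}\le(1+\sqrt2)e^{-\sqrt2}<\frac35$ for $s\ge0$. Hence
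\[
\Psi(z)=\psi\big(a(|z|-a)\big)
\]
is convex, $\Psi\ge1$, $|\nabla\Psi|\le Ca\Psi$ and $\|\nabla^2\Psi\|\le Ca^2\Psi$. The derivatives of $\Psi$ vanish unless $|z|>a$, and in that region $|S|\le C$ by assumption. Moreover $|G|\le8a$. By \eqref{convex}, the function $\eta=\rho\Psi(z)$ satisfies
\[
\partial_t\eta-\Delta\eta\le\dv J+Ca^2\eta,\qquad J=\rho S^T\nabla\Psi-\eta v,\qquad|J|\le Ca\eta .
\]
At time $t_0$ we have $\eta=\rho\le e^{a^2}$. Lemma \ref{lem:heat} gives
\begin{equation}\label{etaup}
\rho\le\eta\le2\exp(a^2+C\tau a^2).
\end{equation}
We divide \eqref{etaup} by the lower bound for $\rho$ in \eqref{glow} and use $\psi\ge\frac25e^s$. This yields
\[
a(|z|-a)\le\log5+2a^2+C\sqrt\tau\,a^2 .
\]
As $a\ge1$ and $\log5<2$, we get $|z|\le5a$ if $\tau$ is small. The bound on $g$ in \eqref{step} follows from \eqref{glow} and \eqref{etaup}.
\end{proof}

The rest of this subsection concerns setting (P). We define
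\[
\Theta(R)=\sup_{y\in\R^d}\int_0^{t_1}\sup_{B_R(y)}\theta^2\,\dd t .
\]
This is a nondecreasing function of $R$. It is bounded, because the solution is bounded on $[0,t_1]$.

\begin{lemma}[Tails of the velocity]\label{lem:tails}
There is $\varepsilon_0=\varepsilon_0(d,T)>0$ such that, if
\begin{equation}\label{HR}
R\ge N\qquad\text{and}\qquad\Theta(R)\le\varepsilon_0R^2,
\end{equation}
then, for all $t\le t_1$ and $y\in\R^d$,
\begin{equation}\label{tails}
\int_{B_R(y)}\rho\,e^{|z|/R}\,\dd x\le CNR^d .
\end{equation}
Moreover, on $[0,t_1]\times\R^d$,
\begin{equation}\label{crude}
\rho\le CR^8,\qquad\rho|z|\le CR^{9\gamma}.
\end{equation}
\end{lemma}
\begin{proof}
The density may be large in different balls at different times, so we compensate the pressure by a weight which depends on both $t$ and $x$. Let $j_R$ be a standard mollifier supported in $B_R$, and set
\[
\varphi(t,x)=R^{-2}\int j_R(x-x')\int_0^t\sup_{B_R(x')}\theta^2\,\dd s\,\dd x' .
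\]
By construction and by \eqref{HR},
\[
\partial_t\varphi\ge R^{-2}\theta^2,\qquad\varphi\ge0,\qquad\varphi+R|\nabla\varphi|+R^2|\Delta\varphi|\le C_d\,\varepsilon_0 .
\]
For a constant $K$ to be fixed, we take $\varepsilon_0=1/(C_dK)$ and
\[
\phi=\exp\big(-\langle(x-y)/R\rangle-K\varphi\big).
\]
Then $|\nabla\phi|\le2\phi/R$, $|\Delta\phi|\le(d+5)\phi/R^2$ and $\partial_t\phi\le-K\theta^2\phi/R^2$.

We apply \eqref{convex} to the time dependent convex function
\[
\Psi=e^{\lambda(t)\zeta},\qquad\zeta=\langle z/R\rangle,\qquad\lambda(t)=e^{8(T-t)}\ge1,
\]
for which $|\nabla\Psi|\le\lambda\Psi/R$ and $\|\nabla^2\Psi\|\le2\lambda^2\Psi/R^2$. Testing with $\phi$ gives
\begin{multline*}
\frac{\dd}{\dd t}\int\rho\Psi\phi\le\int\rho\Psi\phi\Big(-8\lambda\zeta+\frac{2|v|}R+\frac{\lambda|G|}R\Big)\\
+\frac1{R^2}\int\rho\Psi\phi\Big(d+5+2\lambda|S|+\tfrac12\lambda^2|S|^2-K\theta^2\Big).
\end{multline*}
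By \eqref{SG} and $R\ge N$ we have $|v|\le2R\zeta$ and $|G|\le3R\zeta$, so the first integral is nonpositive. Again by \eqref{SG}, we can choose $K=K(d,T)$ so that the last bracket is at most $K$. At $t=0$ we have $\rho\le N$ and $|z|\le R$, hence $\int\rho\Psi\phi\le CNR^d$. Gronwall's lemma now gives \eqref{tails}, since $\phi\ge e^{-3}$ on $B_R(y)$.

To prove \eqref{crude}, let $M=\sup\rho$ over $[0,t_1]\times\R^d$ and $\|F\|_{\rm ul}=\sup_y\|F\|_{L^4(B_1(y))}$. Since $NR^d\le R^4$, \eqref{tails} implies
\[
\big\|\rho\,(R+|z|)^i\big\|_{\rm ul}\le CM^{3/4}R^{i+1},\qquad i=1,2 .
\]
We use \eqref{uloc} in Duhamel's formula for the first equation of \eqref{eq:z}. This gives $M\le N+CM^{3/4}R^2$, so $M\le CR^8$. In the second equation, the terms $\rho z\otimes v$, $\rho S$ and $\rho G$ are bounded by $C\rho(R+|z|)^2+CM^\gamma$. Therefore $\rho|z|\le N^2+CR^9+CR^{8\gamma}$.
\end{proof}

\begin{lemma}[Local entropy estimate]\label{lem:local}
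Let $\gamma>1$ and assume \eqref{HR}. Set $E_R=N^{\gamma+2}(R\log R)^d$ and
\[
\cD_y(t)=1+\int_{B_{2R}(y)}\Big(\rho^\gamma+|\nabla\rho^{\gamma/2}|^2+|\nabla\rho^{1/4}|^4\Big)\dd x .
\]
Then, for all $y\in\R^d$,
\[
\sup_{t\le t_1}\int_{B_{2R}(y)}\rho^\gamma\,\dd x+\int_0^{t_1}\cD_y\,\dd t\le CE_R .
\]
\end{lemma}
\begin{proof}
Let $V=16\gamma R\log R$ and $\phi=\exp(-\langle(x-y)/V\rangle)$. Note that $V\ge R$, because $R\ge3$. Covering $\R^d$ by balls of radius $R$, we deduce from \eqref{tails} that
\begin{equation}\label{tailsV}
\int\rho\exp(|z|/R)\,\phi\le CNV^d .
\end{equation}
We test \eqref{BD} with $\phi$. Using \eqref{SG}, the bound $p\le Ce$ and Young's inequality, we find
\[
\frac{\dd}{\dd t}\int e\,\phi+\frac12\int\big(\rho|\nabla z|^2+\rho^\gamma|q|^2\big)\phi\le C\int\Big(e+N^2\rho+\frac{e|z|}V\Big)\phi .
\]
The last term is the entropy flux. Where $|z|\le V$ it is at most $e$. Where $|z|>V$, the bound \eqref{crude} and the choice of $V$ give
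\[
e|z|\le CR^{8\gamma}\rho\,(|z|/R)^3\le CR^{8\gamma}\exp\Big(-\frac V{2R}\Big)\rho\exp(|z|/R)=C\rho\exp(|z|/R).
\]
Initially $e\le CN^{\gamma+2}$. By \eqref{tailsV} and Gronwall's lemma,
\[
\sup_{t\le t_1}\int(e+\rho)\phi+\int_0^{t_1}\!\!\int\big(\rho|\nabla z|^2+\rho^\gamma|q|^2\big)\phi\le CE_R .
\]
On $B_{4R}(y)$ we have $\phi\ge c$, and $|\nabla v|\le|\nabla z|+1$. Lemma \ref{lem:fisher}, with $2R$ in place of $R$, then bounds $\int_0^{t_1}\int_{B_{2R}(y)}\rho|q|^4$ by $CE_R$. Finally, $|\nabla\rho^{\gamma/2}|^2$ and $|\nabla\rho^{1/4}|^4$ are constant multiples of $\rho^\gamma|q|^2$ and $\rho|q|^4$.
\end{proof}

\begin{lemma}[Improvement]\label{lem:improve}
Let $1<\gamma<\gamma_d$. There is $\beta=\beta(d,\gamma)<2/d$ such that \eqref{HR} implies $\Theta(R)\le CE_R^\beta$.
\end{lemma}
\begin{proof}
Fix $t$ and $x\in B_R(y)$, and put $\mu=\rho(t,x)$ and $\cD=\cD_y(t)\ge1$. Note that $B_1(x)\subset B_{2R}(y)$.

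Let $d\in\{2,3\}$. Morrey's inequality gives
\[
|\rho^{1/4}(t,x')-\mu^{1/4}|\le C\cD^{1/4}|x'-x|^{1-d/4},\qquad x'\in B_1(x).
\]
Hence $\rho\ge\mu/16$ on $B_\ell(x)$, where $\ell=\min\{1,c(\mu/\cD)^{1/(4-d)}\}$. We apply to $\rho^{\gamma/2}$ the embedding of $H^1(B_1(x))$ into $L^r$, with $r=6$ if $d=3$ and with any finite $r\ge2$ if $d=2$. This gives $\mu^\gamma\ell^{2d/r}\le C\cD$. Set $\omega=2d/(r(4-d))$. Then either $\mu^\gamma\le C\cD$ or $\mu^{\gamma+\omega}\le C\cD^{1+\omega}$. In both cases
\[
\mu^{2(\gamma-1)}\le C\cD^\beta,\qquad\beta=\frac{2(\gamma-1)(1+\omega)}{\gamma+\omega}.
\]
If $d=3$, then $\omega=1$, and $\beta<2/3$ is equivalent to $\gamma<7/5$. If $d=2$, then $\omega=2/r$, and for $\gamma<2$ we have $\beta<1$ when $r$ is large. Since $\beta<1$ in both dimensions, H\"older's inequality in time and Lemma \ref{lem:local} give the claim.

If $d=1$, we apply $\|h\|_{L^\infty}^4\le C\|h\|_{L^2}^2\|h\|_{H^1}^2$ to $h=\rho^{\gamma/2}$ on $B_1(x)$ and get $\mu^{2\gamma}\le CE_R\cD$. The claim follows in the same way, with $\beta=2(\gamma-1)/\gamma<2$.
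\end{proof}

\subsection{Proof of Proposition \ref{prop:bounded}}
By Lemma \ref{lem:LWP}, it suffices to prove the stated bounds on every interval $[0,t_1]$, $t_1\le T$, on which a solution with $g,v\in C([0,t_1];C_b^\infty)$ exists. In setting (I) we have $\theta=1$, and the bound follows from Proposition \ref{prop:vacuum} with $a_0=N$.

Consider setting (P). We claim that \eqref{HR} holds for some $R_0$ with $N\le R_0\le CN^{\kappa_0}$, where $\kappa_0=\kappa_0(d,\gamma)$. If $\gamma=1$ this is clear, since $\Theta\le T$. Let $\gamma>1$. As $d\beta<2$, we can choose $R_0$ in this range so that the bound of Lemma \ref{lem:improve} satisfies
\[
CE_R^\beta\le\varepsilon_0R^2/4\qquad\text{for all }R\ge R_0 .
\]
Thus, for $R\ge2R_0$,
\[
\Theta(R)\le\varepsilon_0R^2\quad\Longrightarrow\quad\Theta(R/2)\le\Theta(R)\le\varepsilon_0(R/2)^2 .
\]
Since $\Theta$ is bounded, the left-hand inequality is true for $R=2^iR_0$ when $i$ is large. By downward induction on $i$, it is true for $R=R_0$. This proves the claim.

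By \eqref{crude}, we have $\rho+\rho|z|\le a_0$ for some $a_0$ with $N\le a_0\le CR_0^{9\gamma}$. In particular $\rho\le1$ wherever $|z|>a_0$. Proposition \ref{prop:vacuum} gives $|z|+|g|^{1/2}\le Ca_0$. All these bounds are polynomial in $N$, with exponents that do not depend on $T$. \qed

\section{Proof of the main theorems}
We cut off the data outside large balls and show that the corresponding solutions converge very fast. The estimate which does this also gives uniqueness.

\subsection{A locality estimate}
We compare solutions in conservative variables. The fluxes are then Lipschitz as soon as the velocity and the sound speed are bounded, so no bound on derivatives is needed.

\begin{lemma}\label{lem:locality}
Let $L,A\ge1$. Consider two classical solutions on $[0,T]$ whose initial data and forcing paths coincide on $B_{2L}$. Assume that $\|W(t)\|_{B_{2L}}\le A$ for $t\le T$, and that both solutions satisfy $\cA\le A$ on $[0,T]\times B_{2L}$. Then, for every $b\ge A$,
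\begin{equation}\label{locality}
\sup_{[0,T]\times B_L}|U_1-U_2|\le C_0\,b\,\exp\big(A^2+C_0b^2T-bL/2\big),
\end{equation}
where $C_0$ depends only on $d$ and $\gamma$.
\end{lemma}
\begin{proof}
The constants in this proof do not depend on $T$. We use \eqref{eq:z} with $Z=W$ and $f=0$. Set $n_i=\rho_iz_i$ and $Y=(\rho_1-\rho_2,(n_1-n_2)/b)$. On $B_{2L}$ we have $|z_i|\le2b$, $|Y|\le Ce^{A^2}$ and $|p(\rho_1)-p(\rho_2)|\le\gamma b^2|\rho_1-\rho_2|$. Moreover,
\[
n_1\otimes z_1-n_2\otimes z_2=(n_1-n_2)\otimes z_1+z_2\otimes(n_1-n_2)-(\rho_1-\rho_2)\,z_2\otimes z_1 .
\]
The other terms of \eqref{eq:z} are linear in $(\rho,n)$. Consequently, on $B_{2L}$,
\[
\partial_tY-\Delta Y=\dv J+F,\qquad|J|+|F|\le Cb|Y|,\qquad Y(0)=0 .
\]
Fix $y\in B_L$. Let $\chi$ be a cut-off supported in $B_L(y)$ and equal to $1$ on $B_{L/2}(y)$, and put $\phi=\chi\exp(-\langle b(x-y)\rangle)$. Then
\[
b|\nabla\phi|+|\Delta\phi|\le Cb^2\big(\phi+e^{-bL/2}\big),
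\]
and in the whole space
\[
(\partial_t-\Delta)(\phi Y)=\dv(\phi J-2Y\otimes\nabla\phi)+\phi F-J\nabla\phi+Y\Delta\phi .
\]
Lemma \ref{lem:heat} applies to $\phi Y$, with $Cb$ in place of $b$ and $h_*=\exp(A^2-bL/2)$. Since $\phi(y)=e^{-1}$ and $|U_1-U_2|\le Cb|Y|$, we obtain \eqref{locality}.
\end{proof}

Let $\varepsilon_1=1/(4+4C_0T)$ and $c_1=\varepsilon_1/8$. If $A\le\varepsilon_1L$, we may take $b=\varepsilon_1L$, and the exponent in \eqref{locality} is then at most $-2c_1L^2$. Hence there is $L_0=L_0(d,\gamma,T)\ge1$ such that, under the assumptions of the lemma,
\begin{equation}\label{gauss}
\sup_{[0,T]\times B_L}|U_1-U_2|\le e^{-c_1L^2}\qquad\text{if }L\ge L_0\text{ and }A\le\varepsilon_1L .
\end{equation}
We enlarge $L_0$ so that $e^{c_1L_0^2/2}\ge4$.

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:iso}}
We fix $T$ and a realization for which \eqref{Wgrowth} holds, together with \eqref{datagrowth} for $\delta=1/\kappa$ in setting (P), or \eqref{isogrowth} in setting (I). In both cases
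\begin{equation}\label{sublinear}
\cN(B_L)^\kappa=o(L).
\end{equation}

\subsubsection{Uniqueness}
Take two admissible solutions with the same data. There is $K\ge1$ such that, for all $L\ge1$, their amplitudes on $[0,T]\times B_{2L}$ and the norms $\|W(t)-W(s)\|_{B_{2L}}$, $s,t\le T$, are at most $KL$. We apply Lemma \ref{lem:locality} on $[0,\tau]$, with
\[
A=KL,\qquad b=4K^2L,\qquad\tau=\min\{T,1/(32C_0K^2)\}.
\]
The exponent in \eqref{locality} is at most $-K^2L^2/2$. Letting $L\to\infty$, we see that the solutions agree on $[0,\tau]$. We restart at time $\tau$ with the path $W(\tau+\cdot)-W(\tau)$ and the same $K$. After finitely many steps we reach $T$.

\subsubsection{Existence}
In what follows $L$ and $L'$ range over the powers $1,2,4,\dots$ of $2$. Fix a smooth function $0\le\chi\le1$, equal to $1$ on $B_2$ and supported in $B_4$, and let $\chi_L=\chi(\cdot/L)$. The data
\[
g_0^L=\chi_Lg_0,\qquad v_0^L=\chi_Lv_0,\qquad W^L=\chi_LW
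\]
are bounded, and their size on $\R^d$ is at most $C\cN(B_{4L})$. Let $U^L=(\rho^L,\rho^Lv^L)$ be the solution given by Proposition \ref{prop:bounded}. For a suitable constant $C_1$, the number
\[
A_L=C_1\,\cN(B_{4L})^\kappa
\]
bounds its amplitude, the norms $\|W^L(t)\|_{\R^d}$ and, in setting (P), the density $\rho^L$. It is nondecreasing in $L$. By \eqref{sublinear}, there is a smallest power $L_*\ge L_0$ of $2$ such that
\begin{equation}\label{Lstar}
A_{2L}\le\min\big\{\varepsilon_1,\sqrt{c_1/2}\big\}\,L\qquad\text{for all }L\ge L_* .
\end{equation}
The data of $U^L$ and $U^{2L}$ coincide on $B_{2L}$. By \eqref{gauss}, we have $|U^{2L}-U^L|\le e^{-c_1L^2}$ on $[0,T]\times B_L$ when $L\ge L_*$. Summing these inequalities, we get
\begin{equation}\label{cauchy}
|U^{L'}-U^L|\le2e^{-c_1L^2}\qquad\text{on }[0,T]\times B_L,\quad L'\ge L\ge L_* .
\end{equation}
This error is small compared with the density, since by \eqref{Lstar}
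\[
\rho^L\ge e^{-A_L^2}\ge e^{-c_1L^2/2}\ge4e^{-c_1L^2}.
\]
Therefore
\begin{equation}\label{uniform}
\tfrac12\rho^L\le\rho^{L'}\le\tfrac32\rho^L,\qquad|v^{L'}|\le2A_L+1\qquad\text{on }[0,T]\times B_L,\quad L'\ge L\ge L_* .
\end{equation}
By \eqref{cauchy}, the sequence $U^{L'}$ converges locally uniformly to some $U$. By \eqref{uniform}, Lemma \ref{lem:LWP} and interpolation, it converges in $C([0,T];C^\infty)$. The limit has positive density and solves \eqref{parabolic} with the original data. It also satisfies \eqref{cauchy} and \eqref{uniform}. Hence $\cA\le CA_L=o(L)$ on $[0,T]\times B_L$.

By uniqueness, the solutions obtained for different $T$ are consistent. Each $U^L(t)$ depends continuously on the truncated initial data and on the restriction of $W^L$ to $[0,t]$. It is therefore $\mathfrak F_t$-measurable, and so is the limit $U(t)$.

\subsubsection{Optimality in Theorem \ref{thm:iso}}
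Let $\gamma=1$ and $W=0$. We use the classical ansatz with linear velocity and Gaussian density (see \cite{CCH}), but with the opposite sign in the exponent:
\[
g=\tfrac12a(t)|x|^2+h(t),\qquad v=b(t)x .
\]
It solves \eqref{parabolic} if
\[
\dot a=2a(a-b),\qquad\dot b=(2a-b)b-a,\qquad\dot h=d\,(a-b).
\]
Let $h(0)=0$ and $\epsilon>0$. If $(a,b)(0)=(0,-\epsilon)$, then $a\equiv0$ and $\dot b=-b^2$, so $b$ blows up at time $1/\epsilon$. Here $g_0=0$ and $v_0=-\epsilon x$. If $(a,b)(0)=(\epsilon,0)$, then $a>0$ and $b\le0$ as long as they exist. Hence $\dot a\ge2a^2$, and $(a,b)$ blows up no later than $1/(2\epsilon)$. Here $g_0=\epsilon|x|^2/2$ and $v_0=0$. Both solutions are admissible before the blow-up time. By uniqueness, these data have no global admissible solution. \qed

\subsection{Proof of Theorem \ref{thm:hom}}
We work in setting (P). By \eqref{lattice}, assumption \eqref{datamom} implies \eqref{datagrowth}, and the random variable
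\[
X=\sup_{L\ge1}L^{-1/(2\kappa)}\cN(B_L)
\]
has finite moments of all orders. We have $A_L\le CX^\kappa L^{1/2}$, so \eqref{Lstar} gives
\begin{equation}\label{Lstarmom}
L_*+A_{L_*}\le CX^{2\kappa}.
\end{equation}
The assumptions are uniform under translations. By uniqueness, the construction of the previous subsection gives the same solution when it is centred at any other point. It is thus enough to prove (1) and (2) for $y=0$.

Statement (1) follows from \eqref{uniform} with $L=L_*$ and from \eqref{Lstarmom}. Next, by \eqref{cauchy},
\[
\sup_{[0,T]\times B_1}|U-U^L|\le2e^{-c_1L^2}+CA_{L_*}^2\mathbf 1_{\{L_*>L\}}.
\]
Using \eqref{Lstarmom} and Markov's inequality, we obtain
\begin{equation}\label{approx}
\E\sup_{[0,T]\times B_1}|U-U^L|^k\le CL^{-j}\qquad\text{for all }j,k .
\end{equation}
The field $U^L$ depends only on the restriction of $(\rho_0,u_0,W)$ to $B_{4L}$. This proves (2). For (3), let $L$ be the power of $2$ with $16L\le|x-y|<32L$. The balls $B_{4L}(x)$ and $B_{4L}(y)$ are at distance larger than $r_0$. The approximations $U^L$ centred at $x$ and at $y$ are therefore independent, and (3) follows from \eqref{approx} and (1).

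We turn to (4). By uniqueness, the measurable map which sends $(\rho_0,u_0,W)$ to the solution commutes with Euclidean motions. This gives the statements on invariance and ergodicity.

To prove \eqref{meanenergy} we first check integrability. We test \eqref{BD}, with $Z=W$ and $f=0$, against a cut-off equal to $1$ on $B_2$. The term $2\rho\nabla W:\nabla z$ is absorbed by Young's inequality. After integration by parts, all the remaining terms other than the dissipation are bounded by a polynomial in the local suprema of $\rho$, $|g|$, $|v|$ and the local norms of $W$. By (1), the integral $\int_0^T\int_{B_2}\rho|\nabla v|^2$ has finite moments of all orders. By Lemma \ref{lem:fisher}, the same is true of
\begin{equation}\label{dissmom}
\sup_{t\le T}\int_{B_1}\rho|q|^2\,\dd x+\int_0^T\!\!\int_{B_1}\rho\big(|\nabla v|^2+|\nabla q|^2+|q|^4\big)\,\dd x\dd t .
\end{equation}
Note that $2|\nabla\sqrt\rho|^2=\frac12\rho|q|^2$. We apply It\^o's formula to $\frac12\rho|u|^2$ at a fixed point, and we multiply \eqref{gradmass} by $q_i$. The quantum terms combine into a divergence because $\nabla q$ is symmetric, and we obtain
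\begin{equation}\label{localenergy}
\dd\mathcal E+\big(\dv\mathcal J+2\rho|Du|^2\big)\dd t=\frac12\rho\sum_k|\sigma_k|^2\,\dd t+\rho u\cdot\dd W,
\end{equation}
where
\[
\mathcal J_j=(\mathcal E+p)u_j-\rho u_i\big(2(Du)_{ij}+\partial_jq_i\big)+\rho q_i\,\partial_iu_j .
\]
Since $u=v-q$, Young's inequality gives
\[
|\mathcal J|\le C\rho\big(1+\theta^2+g^2+|v|^4+|q|^4+|\nabla v|^2+|\nabla q|^2\big).
\]
By (1) and \eqref{dissmom}, the flux $\mathcal J$ is integrable on $\Omega\times[0,T]\times B_1$.

We test \eqref{localenergy} with $\phi\in C_c^\infty(B_1)$, $\int\phi=1$, and take expectations. By \eqref{noise}, the stochastic integral has quadratic variation at most $C\int_0^T(\int_{B_1}\rho|u|)^2\,\dd t$. This is integrable, so the stochastic integral has mean zero. The mean flux $\E\int_0^t\mathcal J\,\dd s$ does not depend on $x$, so its integral against $\nabla\phi$ vanishes. The same argument, applied to the first equation of \eqref{parabolic}, shows that $\E\rho(t,x)=\E\rho_0(x)$. All the remaining expectations, as well as $\sum_k|\sigma_k|^2$, are independent of $x$. This gives \eqref{meanenergy}. \qed

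\appendix
\section{Appendix}
We collect the facts on the heat equation used above. The explicit form of the heat kernel gives $\|\nabla e^{s\Delta}F\|_{L^\infty}\le C_ds^{-1/2}\|F\|_{L^\infty}$. If $d\le3$, H\"older's inequality on unit cubes also gives
\begin{equation}\label{uloc}
\|e^{s\Delta}F\|_{L^\infty}+\|\nabla e^{s\Delta}F\|_{L^\infty}\le Cs^{-7/8}\sup_y\|F\|_{L^4(B_1(y))},\qquad0<s\le T .
\end{equation}

\begin{lemma}\label{lem:heat}
Let $b>0$ and $h_*\ge0$. Let $h$ be a bounded continuous function on $[t_0,t_1]\times\R^d$ which is either a vector-valued solution or a nonnegative subsolution of
\[
\partial_th-\Delta h=\dv J+F,\qquad\text{where}\quad|J|\le b(|h|+h_*),\quad|F|\le b^2(|h|+h_*).
\]
Then, with a constant $C_d$ which depends only on $d$,
\[
\|h(t)\|_{L^\infty}\le2\big(\|h(t_0)\|_{L^\infty}+h_*\big)\exp\big(C_db^2(t-t_0)\big).
\]
\end{lemma}
\begin{proof}
By Duhamel's formula, and by the comparison principle in the second case, the function $H(t)=\|h(t)\|_{L^\infty}+h_*$ satisfies
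\[
H(t)\le H(t_0)+C\int_{t_0}^t\big(b(t-s)^{-1/2}+b^2\big)H(s)\,\dd s,
\]
with $C=C(d)$. Take $\Lambda=C_db^2$, with $C_d$ so large that $C\int_0^\infty(bs^{-1/2}+b^2)e^{-\Lambda s}\,\dd s\le1/2$. Then $\sup_te^{-\Lambda(t-t_0)}H(t)\le2H(t_0)$.
\end{proof}

\begin{lemma}[Local theory]\label{lem:LWP}
For bounded data there is a unique local solution with $g,v\in C([0,t_1];C_b^\infty)$. It depends continuously on the data, and it can be continued within $[0,T]$ as long as $g$ and $v$ stay bounded.

Moreover, for any classical solution, each spatial derivative of $U$ is bounded on $[0,T]\times B_{L/2}$ in terms of $T$, $L$, the supremum of $|g|+|v|$ on $[0,T]\times B_L$, and bounds on finitely many spatial derivatives of $U(0)$ and $W$ on $B_L$.
\end{lemma}
\begin{proof}
With $Z=W$ and $f=0$, system \eqref{eq:z} is a semilinear heat equation
\[
\partial_tY-\Delta Y=\dv\Phi_1+\Phi_2,\qquad Y=(\rho,\rho z),
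\]
where $\Phi_1$ and $\Phi_2$ are smooth functions of $(Y,W,\nabla W,\Delta W)$ on the set $\{\rho>0\}$. The contraction principle, in the space of bounded uniformly continuous functions, gives existence, uniqueness and continuous dependence. The existence time depends only on the bounds for $g$, $v$ and $\|W\|_{\R^d}$.

For $0<s\le T$, the operators $e^{s\Delta}$ and $e^{s\Delta}\dv$ map $L^\infty$ to $C^{1/4}$, and $C^\alpha$ to $C^{\alpha+1/2}$ for $\alpha=\frac14,\frac34,\frac54,\dots$, with norm at most $C_\alpha s^{-3/4}$. Each use of Duhamel's formula therefore gains half a derivative, and all spatial derivatives are bounded. Their continuity in time follows by interpolation. For the last statement, we apply the same argument to $\chi Y$, with a cut-off $\chi$ of smaller support at each step. As in the proof of Lemma \ref{lem:locality}, the additional terms are $-2\dv(Y\otimes\nabla\chi)+Y\Delta\chi-\Phi_1\nabla\chi$, and they have the same form as the others.
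\end{proof}

\end{document}
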